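# Controlled simulation of SU(N)×U(1) quantum link models with alkaline-earth atoms in a modulated optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that alkaline-earth-like atoms in a weakly modulated optical lattice simulate the SU(N)×U(1) quantum link Hamiltonian with one rishon per link. The error on local observables vanishes with the tunnelling amplitude and is independent of the system size. The protocol applies to every N ≥ 2, in any dimension, and to sectors with several colour singlets per vertex. It needs no resonance between interaction energies and generates no unwanted terms at leading order. When each vertex holds one singlet and N is at least the coordination number, we also prove that Gauss' laws survive for stretched-exponentially long times, and that a magnetic term of any strength can be added stroboscopically.

## 1 Introduction

The real-time dynamics of non-Abelian gauge theories is largely beyond classical computation, which makes it a natural goal for cold-atom simulators. A useful simulator must keep the atoms in the gauge-invariant subspace and generate the intended Hamiltonian there. Both properties must persist as the system grows.

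Surace, Fromholz, Scazza and Dalmonte [1] proposed to realize quantum link models (QLMs) [2] with the two-orbital SU(N) interactions of alkaline-earth-like atoms [3]. Their protocol requires the resonance $U_{gg}=2U_{eg}^+$. Its effective Hamiltonian, computed for $N=2$ in one dimension, differs from the QLM at leading order: the hopping depends on the neighbouring fields, and it is accompanied by larger density interactions. Gauge invariance was tested numerically on four vertices.

Other analog schemes rely on the absence of spin exchange between vertices [4], on spin-exchange protection [5], or on Zeeman shifts and superexchange [6]. Ref. [6] also showed that the U(2) model with one singlet per vertex maps to an Abelian theory, so that sectors with several singlets are of particular interest. A one-dimensional SU(2) model with static adjoint charges has recently been realized [7]. Existing volume-independent bounds on gauge violation assume that a suitable penalty term is available [8,9].

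Here we keep the atoms, geometry and interactions of Ref. [1], and add a periodic pattern of energy offsets and a weak modulation of the two tunnelling amplitudes. We obtain three results.

1. The dynamics converges to that of the QLM with gauge–matter coupling and mass term, uniformly in the volume. This holds for all $N$ and any number of singlets per vertex. Examples are half-filled SU(2) on the square lattice and SU(3) on the cubic lattice.
2. With one singlet per vertex and $N$ at least the coordination number $z$, Gauss' laws hold for stretched-exponential times. For $N>z$ this also applies to the undriven protocol of Ref. [1].
3. In the same sectors, the magnetic term can be included at any coupling.

Several of our tools are known. Offsets act as a linear gauge protection [10]. Modulated lattices are used to select correlated tunnelling processes [11–13]. The separate quasi-conservation of incommensurate charges is due to Refs. [15–17], following Ref. [14], and our local error estimate is of the type developed in Ref. [18]. The new ingredients are a selection rule that isolates the gauge-invariant hopping in every sector, a drive that cancels all other second-order terms, and the use of the exchange interaction as a positive conserved charge. All results are analytical.

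## 2 Setup and model dynamics

The lattice $\Lambda$ is a finite simple graph with coordination numbers at most $z$, whose balls of radius $r$ contain $O(r^d)$ vertices. Each vertex carries a well for ground-state ($g$) atoms $\psi_x^a$, with colour $a=1,\dots,N$. Each link $\ell=\langle xy\rangle$ carries a double well with exactly one metastable ($e$) atom, the rishon, with operators $c^a_{x,\ell}$ and $c^a_{y,\ell}$. The *block* $x$ consists of the $g$ well and the adjacent $e$ wells. It contains $n_x$ atoms in $g$ and $m_x$ atoms in $e$. Repeated colour indices are summed.

### 2.1 Gauss' laws and target Hamiltonian

A sector is specified by integers $k_x$. Gauss' laws require each block to be an SU(N) singlet with

$$G_x\equiv n_x+m_x-k_xN=0 .$$

We denote the corresponding projector by $P_x$. The two half-filled examples above have $k_x=1$ and $k_x=2$ on alternating vertices.

The target Hamiltonian is

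$$H_{\rm QLM}=-\sum_\ell\tau_\ell\,(W_\ell+W_\ell^\dagger)+Z,\qquad W_\ell=(\psi_x^{a\dagger}c^a_{x,\ell})(c^{b\dagger}_{y,\ell}\psi^b_y). \tag{1}$$

Here $W_\ell$ is the usual gauge-covariant hopping and $Z$ is the staggered mass term. More generally, $Z$ may contain bounded site potentials and a multiple of $\sum_xn_x(n_x-1)$. The electric terms are constant for one rishon per link. The magnetic term is treated in Sec. 5.3.

## 3 Microscopic model

We use the lattice model of Ref. [1], with $U=U_{eg}^+$ and $J=(U_{eg}^+-U_{eg}^-)/2$:

$$H(t)=H_0+t_g(t)T_g+t_e(t)T_e+\lambda^2Z,\qquad H_0=U_{gg}A+UB-JK+\sum_xv_xG_x . \tag{2}$$

The operators $T_g$ and $T_e$ are the hoppings between neighbouring $g$ wells and within double wells, each with amplitude $-1$. The tunnelling amplitudes are of order $\lambda\ll1$, and $v_x$ is an offset common to all atoms of a block. The three interaction charges are

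$$A=\sum_x\frac{n_x(n_x-1)}2,\qquad B=\sum_xn_xm_x,\qquad K=\sum_xK_x,$$

$$K_x=n_xm_x+\sum_{\ell\ni x}\psi_x^{a\dagger}\psi_x^b\,c^{b\dagger}_{x,\ell}c^a_{x,\ell}.$$

In place of a resonance condition, we assume that for some $\gamma,\sigma>0$

$$|p_1U_{gg}+p_2U+p_3J|\ge\gamma|p|^{-\sigma}\qquad\text{for all }p\in\mathbb Z^3\setminus\{0\}. \tag{3}$$

For any $\sigma>2$, almost all interaction strengths satisfy this with some $\gamma$. Throughout, $C$ and $c$ denote positive constants independent of $\lambda$, time and volume.

## 4 Gauge-invariant effective Hamiltonian

### 4.1 Single block

In first quantization, $K_x$ is the sum of $1+\mathcal P$ over all $g$–$e$ pairs in the block, where $\mathcal P$ exchanges two nuclear spins. Hence $K_x\ge0$.

The sum of $1+\mathcal P$ over *all* pairs in a set of atoms takes an integer value $\chi(Y)$ on each Young diagram $Y$. It vanishes on a single column, and equals the number of boxes on the hook $(2,1,\dots,1)$. Since the $g$ atoms form a column,

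$$K_x=\chi(Y_{\rm tot})-\chi(Y_e). \tag{4}$$

Thus $A$, $B$ and $K$ commute and have integer spectra.

Let $\mathcal C_g$, $\mathcal C_e$ and $\mathcal C_{\rm tot}$ be the quadratic SU(N) Casimirs of the $g$ atoms, the $e$ atoms and the whole block. We normalize them to $2N$ in the adjoint representation. The column $[r]$ with $r$ boxes then has $\mathcal C[r]=r(N-r)(N+1)/N$.

We have $K_x=(1+\frac1N)n_xm_x+\frac12(\mathcal C_{\rm tot}-\mathcal C_g-\mathcal C_e)$ and $\mathcal C_g=\mathcal C[n_x]$. Therefore

$$\kappa_x\equiv K_x-\Big(1+\frac1N\Big)n_x(n_x+m_x-N)=\frac{\mathcal C_{\rm tot}+\mathcal C_g-\mathcal C_e}{2}, \tag{5}$$

which vanishes on singlets.

### 4.2 Resonance conditions

We assign each block one of finitely many *types*, such that blocks at distance one or two have different types. On a regular lattice the assignment can be periodic. The numbers $k_x$ and $v_x$ depend only on the type, and $\tau_\ell$ only on the types of the two ends.

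The modulation is the same on all links:

$$t_\alpha(t)=\lambda\sum_\omega a_\alpha(\omega)e^{-i\omega t},\qquad \alpha=g,e,$$

with $a_\alpha$ real and even, and $a_\alpha(0)=1$. Let $\mathbb L=U_{gg}\mathbb Z+U\mathbb Z+J\mathbb Z$. There are finitely many tones, of two kinds:

- A *signal pair* consists of an $e$ tone at $\pm\varpi$ and a $g$ tone at $\pm(\nu-\varpi)$, with $\nu\in\mathbb L$.
- A *compensation tone* at $\pm\varpi$ acts on one orbital only.

Each pair and each compensation tone has its own free frequency $\varpi$. We take these frequencies and the offsets of the types to be rational multiples of $U$, subject to one condition:

> (G) No nontrivial integer combination of them, with coefficients of total absolute value at most 6, lies in $U\mathbb Z$.

This excludes a locally finite family of hyperplanes, so it can be met in any open set of parameters.

On a given link, let $T_\alpha(\Delta)$ be the component of the hopping that changes $H_0$ by $\Delta$. A hop from $y$ to $x$ has

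$$\Delta=v_x-v_y+U_{gg}\,\delta A+U\,\delta B-J\,\delta K .$$

By (3) and (G), $\Delta$ determines the types of $x$ and $y$ and the three integers $\delta A,\delta B,\delta K$.

No single hop is resonant, because its offsets cannot cancel. Two hops on the same or adjacent links are resonant if $\omega+\omega'=\Delta+\Delta'$. Reducing this equation modulo $\mathbb L$ and using (G) shows that the offsets and the free frequencies cancel separately. The blocks involved have distinct types, so the hops must be on the same link and in opposite directions. The tones must be opposite tones of one orbital, a signal pair, or the two static parts.

### 4.3 Effective Hamiltonian

In the frame rotating with $H_0$, the second-order Hamiltonian (Appendix C) is therefore $D^{(2)}=\lambda^2(Z+\sum_\ell d_\ell)$, with

$$d_\ell=\sum_{\alpha,\Delta}F_\alpha(\Delta)\,T_\alpha(\Delta)^\dagger T_\alpha(\Delta)+\sum_{\Delta,\Delta'}\Phi(\Delta,\Delta')\,[T_g(\Delta'),T_e(\Delta)], \tag{6}$$

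$$F_\alpha(\Delta)=\sum_\omega\frac{a_\alpha(\omega)^2}{\omega-\Delta},\qquad \Phi(\Delta,\Delta')=\sum_{\omega+\omega'=\Delta+\Delta'}\frac{a_e(\omega)a_g(\omega')}{\omega-\Delta}.$$

Both functions are odd. Equation (6) conserves every $G_x$, but in general it does not preserve the singlet condition. We now identify terms that do.

Orient a link $\langle xy\rangle$ and put $q=k_x-k_y$. Let $h_e=c_{y,\ell}^{a\dagger}c^a_{x,\ell}$ and $h_g=\psi_x^{a\dagger}\psi_y^a$. For $-N\le j\le N-2$, define $E_j$ and $M_j$ as the following components of these hoppings:

| | $\delta A$ | $\delta B$ | $\delta K$ |
|---|---|---|---|
| $E_j$, from $h_e$ | $0$ | $-j$ | $N+1$ |
| $M_j$, from $h_g$ | $j+1$ | $qN-j-2$ | $(N+1)(q-1)$ |

Their energies add up to

$$\nu_j=(U_{gg}-2U)(j+1)+q\,[NU-(N+1)J]. \tag{7}$$

Write $P=P_xP_y$, and let $P^{(j)}$ be its part with $n_x-n_y=j$. In Appendix A we prove the selection rule

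$$\big([M_j,E_j]+{\rm H.c.}\big)P=-\frac1N\big(W_\ell P^{(j)}+{\rm H.c.}\big)\qquad\text{for }j\ne-N. \tag{8}$$

There is no projector on the left of (8). These terms therefore have no matrix element out of the gauge-invariant subspace.

The missing case $j=-N$ is the transition $(n_x,n_y)=(0,N)\to(1,N-1)$. Its reverse is the case $j=N-2$ for the opposite orientation, to which (8) applies because $N\ge2$.

We accordingly orient each link by a fixed ordering of the types and prescribe:

- $F_g=F_e=0$.
- $\Phi=N\tau_\ell$ at the energies of $(E_j,M_j)$ for $-N<j\le N-2$, and at those of the pair $j=N-2$ with the opposite orientation.
- $\Phi$ is extended as an odd function and vanishes elsewhere.

These assignments do not conflict. Each chosen $g$ hop from $y$ to $x$ has $\delta A+\delta B=(k_x-k_y)N-1$, whereas the reverse of a chosen hop in the other direction has $(k_x-k_y)N+1$. Summing (8) gives

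$$D^{(2)}=\lambda^2H_{\rm QLM}\quad\text{on the gauge-invariant subspace, which it leaves invariant.} \tag{9}$$

For comparison, consider static tunnelling with $k_x=1$, $v_x=0$ and $U_{gg}=2U$. The two orders of the hops have intermediate energies $\Delta_0\pm(j+1)U$, where $\Delta_0=U-(N+1)J$. The hopping amplitude is then

$$\tau^{(j)}=\frac{t_gt_e}{N}\,\frac{2\Delta_0}{(j+1)^2U^2-\Delta_0^2}.$$

For $N=2$ this reproduces the values $\tau_1\mp\tau_2/4$ of Ref. [1]. At any nonsingular point with $U\neq0$ it depends on $j$, so tuning the static amplitudes cannot give Eq. (1).

## 5 Driving protocol

### 5.1 Choice of tones

Only finitely many hopping energies occur, and their number does not grow with the volume. In Appendix B we show that the values of $F_\alpha$ and $\Phi$ prescribed above can be realized exactly, as can any other odd choice of $F_\alpha$. The construction places one signal pair near each relevant two-hop process, and one compensation tone on each side of each hopping energy.

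The modulation depth can be made arbitrarily small. The amplitudes $t_g$ and $t_e$ thus stay positive, as they do under a modulation of the lattice depth.

### 5.2 Accuracy of the simulation

**Result 1.** *Let $N\ge2$, let the $k_x$ be arbitrary, and assume (3). Drive the lattice as above, starting from any gauge-invariant state. For all sufficiently small $\lambda$, every even local observable $O$ obeys*

$$\Big|\langle O\rangle_t-\big\langle e^{i\lambda^2tH_{\rm QLM}}\,O\,e^{-i\lambda^2tH_{\rm QLM}}\big\rangle_0\Big|\le C\,\|O\|\,\lambda\,(1+\lambda^2t)^{d+1}. \tag{10}$$

*Here $\langle O\rangle_t$ is evaluated under Eq. (2) in the frame rotating with $H_0$. The constant depends on the size of the support of $O$, but not on the volume.*

The proof is in Appendix C. Densities, electric fields and the projectors $P_x$ commute with $H_0$, so for them the frame is immaterial. At fixed simulated time $\lambda^2t$, the errors in these quantities are $O(\lambda)$.

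### 5.3 Magnetic term

**Result 2.** *Let the lattice be periodic, with $k_x=1$ and $N\ge z$, and assume (3). Add to Eq. (1) a plaquette term of any strength, and fix a simulated time and a tolerance. There is a finite sequence of the drives above, of length independent of the volume, that for small $\lambda$ reproduces local observables within that tolerance.*

The proof, in Appendix E, uses the fact that the $\tau_\ell$ can be given either sign without generating other terms.

## 6 Robustness of the gauge symmetries

Equation (10) controls times of order $\lambda^{-2}$. For $k_x=1$ and $N\ge z$, Gauss' laws last much longer. The reason is the following property of $K$.

Suppose $K_x=0$, so that every $g$–$e$ exchange acts as $-1$. If both orbitals are occupied, these exchanges generate all permutations of the block. The spin state is then totally antisymmetric, and $n_x+m_x\le N$. The same inequality holds if $m_x=0$, by the Pauli principle, and if $n_x=0$, because $m_x\le z\le N$. Hence $K_x=0$ implies $G_x\le0$.

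Let $\Pi_x$ project on $K_x=G_x=0$. Since $G_x\le z$ and $K_x$ is an integer, the positive part of $G_x$ is at most $zK_x$. Atom-number conservation gives $\sum_xG_x=0$, so the negative parts sum to at most $zK$. Therefore

$$\sum_x(1-\Pi_x)\le(z+1)K. \tag{11}$$

A block in the range of $\Pi_x$ with $n_x\ge1$ is a totally antisymmetric state of $N$ atoms, which is a singlet. Conversely, singlets with $G_x=0$ have $K_x=0$. For $N>z$ we therefore have $\Pi_x=P_x$, and the single charge $K$ bounds the violation of both Gauss' laws. This is useful even though $H_0$ need not penalize violations: for $^{173}$Yb and $^{87}$Sr, $J>0$ and increasing $K$ lowers the exchange energy.

For $N=z$, the projector $Q_x=\Pi_x-P_x$ describes non-singlet blocks with no $g$ atom. These are the degenerate multiplets noted in Ref. [1]. We lift them by replacing $F_g=0$ with

$$F_g(\Delta)=\begin{cases}\operatorname{sgn}\delta K,&|\delta K|\notin\{0,N+1\},\\0,&\text{otherwise.}\end{cases} \tag{12}$$

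By (4), a $g$ hop between two singlets has $\delta K=N+1$. Thus (9) and Result 1 are unaffected.

**Result 3.** *Let $k_x=1$, assume (3), and start from a gauge-invariant state. Define $\varepsilon(t)=|\Lambda|^{-1}\sum_x\langle1-P_x\rangle_t$. For small $\lambda$ and all*

$$t\le\exp\!\big(c\,\lambda^{-1/(\sigma+1)}\big),$$

*the following bounds hold.*

*(a) If $N>z$, then $\varepsilon(t)\le C\lambda^2$.*

*(b) If $N=z$, the drive satisfies (12), and all couplings in $H_{\rm QLM}$ are at most $\eta\le1$, then $\varepsilon(t)\le C(\lambda+\eta)$, with $C$ independent of $\eta$. The density of U(1) violations is at most $C\lambda^2$.*

*Part (a) also holds for the undriven protocol, with $v_x=0$ and $U_{gg}=2U$, if $(U,J)$ satisfies the two-frequency version of (3). In either protocol, it tolerates any static finite-range perturbation of strength $O(\lambda)$ that conserves the total atom number and the rishon number of each link.*

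The proof is in Appendix D. The allowed perturbations include density-assisted tunnelling and fields that break SU(N). In the undriven case, every exponent $1/(\sigma+1)<1/2$ is attained for almost every $J/U$. Part (b) covers SU(2) on a chain and SU(3) on trivalent lattices. The parameter $\eta$ only rescales the simulated time.

## 7 Discussion and conclusion

With offsets and a weak modulation, the alkaline-earth lattice of Ref. [1] realizes the quantum link Hamiltonian itself, with a volume-independent error. To our knowledge, this is the first such guarantee for a non-Abelian simulator based on these contact interactions. It includes the multi-singlet sectors singled out in Ref. [6]. Since $U_{gg}=2U_{eg}^+$ is not needed, the obstruction to using $^{171}$Yb noted in Ref. [1] also disappears.

The results are asymptotic statements about the lattice model (2), and they assume a gauge-invariant initial state. We have not optimized the constants or the number of tones, and the gauge–matter coupling is still of second order in the tunnelling. Atom loss, higher bands and any modulation of the interactions are not included. Density-assisted tunnelling is covered by Result 3(a) but not by Result 1. An experimental design would require a Wannier-function calculation like that of Ref. [1] for the driven lattice. Extending Results 2 and 3 to multi-singlet sectors and to $N<z$ remains open.

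## Appendix A: Selection rule

We prove Eq. (8). By (5), a hop changes $\kappa=\sum_x\kappa_x$ by $\delta K-(1+\frac1N)(2\delta A+\delta B)$. Thus $E_j$ raises $\kappa$ by

$$\beta_j=(N+j)(N+1)/N,$$

and $M_j$ lowers it by the same amount.

*Orderings that vanish.* The hop $h_g$ has $\delta A+\delta B=qN+1+G_x-G_y$. Hence $M_j$ annihilates all states with $G_x=G_y=0$, and $M_j^\dagger$ has no component in such states. This gives $E_jM_jP=0$ and $M_j^\dagger E_j^\dagger P=0$. It remains to evaluate $M_jE_jP$ and $E_j^\dagger M_j^\dagger P$.

*Representations after the $e$ hop.* In a singlet, the $e$ atoms carry the representation conjugate to $[n_x]$. Put $r_x=n_x$ and $r_y=N-n_y$. After $h_e$, the $e$ atoms of each block lie in $[r]\otimes[1]$ or its conjugate, with $r=r_x$ or $r_y$. The block as a whole is fundamental or antifundamental.

The product $[r]\otimes[1]$ consists of the column $[r+1]$ and a hook, with

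$$\tfrac12\big(\mathcal C_e-\mathcal C[r]-\mathcal C[1]\big)=\begin{cases}-r(N+1)/N&\text{(column)},\\ 1-r/N&\text{(hook)}.\end{cases}$$

The hook value exceeds the column value by $r+1$. By (5), the block has $\kappa_x=r(N+1)/N$ for the column, and $r+1$ less for the hook.

The condition $\delta B=-j$ selects $P^{(j)}$, on which $r_x+r_y=N+j$. Hence $\delta\kappa=\beta_j$ holds exactly when both blocks are in the column.

*Representations after both hops.* The $g$ hop requires $r_x,r_y\le N-1$. It leaves $\mathcal C_e$ unchanged and gives $\mathcal C_g=\mathcal C[r+1]$ on each block. The final value of (5) on each block is therefore

$$\tfrac12\mathcal C_{\rm tot}\quad\text{(column)},\qquad \tfrac12\mathcal C_{\rm tot}-(r+1)\quad\text{(hook)}. \tag{13}$$

This classification does not depend on the order of the two hops.

In $M_jE_jP$ both blocks are in the column and the final $\kappa_x+\kappa_y$ is zero. By (13), both blocks are singlets. Conversely, a final singlet requires $\mathcal C_e=\mathcal C_g$, and hence the column. Thus

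$$M_jE_jP=P\,h_gh_e\,P^{(j)}.$$

Now $h_gh_e=-(\psi_x^{a\dagger}c^b_{x,\ell})(c^{b\dagger}_{y,\ell}\psi_y^a)$. Between singlets, Schur's lemma replaces $\psi_x^{a\dagger}c^b_{x,\ell}$ by $\delta^{ab}/N$ times its trace. Therefore $M_jE_jP=-W_\ell P^{(j)}/N$.

*The reverse process.* Apply (13) to $E_j^\dagger M_j^\dagger P$, with $x$ and $y$ exchanged. Each block ends in $[1]\otimes\overline{[1]}$, and the two together form a singlet. They are thus both singlets or both adjoint.

In the adjoint case, (13) equals $N$ or $N-r-1$ on each block, and both values are nonnegative. Their sum must vanish, which forces $r=N-1$ on both blocks. The final occupations are then $(n_x,n_y)=(0,N)$, that is, $j=-N$.

For $j\ne-N$ the final blocks are therefore singlets, and $E_j^\dagger M_j^\dagger P=(PM_jE_jP)^\dagger$. This proves (8).

## Appendix B: Amplitudes of the tones

Fix offsets satisfying (G). Let $\mathcal B_\alpha$ be the finite set of energies of $\alpha$ hops, enlarged by those in the table of Sec. 4.3 and closed under a change of sign. It does not contain zero. Let $\mathcal N$ consist of zero and the frequencies $\pm\nu_j$ for all link types.

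A *channel* is a pair $s=(\Delta,\Delta')\in\mathcal B_e\times\mathcal B_g$ with $\Delta>0$ and $\Delta+\Delta'\in\mathcal N$. For the drive below, $\Phi$ vanishes unless $\Delta+\Delta'\in\mathcal N$. As it is odd, its values on the channels determine it. Let $\delta>0$ be small, and choose all free frequencies in accordance with (G).

*Signal pairs.* For each channel choose $\varpi_s\in(\Delta+\delta,\Delta+2\delta)$ and set

$$a_e(\varpi_s)=\sqrt\delta,\qquad a_g(\Delta+\Delta'-\varpi_s)=\sqrt\delta\,y_s .$$

Distinct channels with the same sum have different $\Delta$. Hence

$$\Phi(s)=\frac{\delta}{\varpi_s-\Delta}\,y_s+\sum_{s'}O(\delta)\,y_{s'}+\phi_s,$$

where the static contribution $\phi_s$ is independent of $\delta$. The diagonal coefficients lie in $(\frac12,1)$. For small $\delta$ this linear system is solvable for any prescribed $\Phi$, and the $y_s$ remain bounded as $\delta\to0$.

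*Compensation tones.* For each positive $\Delta\in\mathcal B_\alpha$, add one $\alpha$ tone above $\Delta$ and one below, at distances between $\delta$ and $2\delta$. Give them amplitudes $(\delta w_\Delta^\pm)^{1/2}$. They do not affect $\Phi$, and

$$F_\alpha(\Delta)=\rho^+_\Delta w^+_\Delta-\rho^-_\Delta w^-_\Delta+\sum_{\Delta',\pm}O(\delta)\,w^\pm_{\Delta'}+\varphi_\Delta,\qquad \rho^\pm_\Delta\in(\tfrac12,1).$$

The contribution $\varphi_\Delta$ of the static and signal tones is bounded as $\delta\to0$. Set all $w^-_\Delta$ equal to one sufficiently large constant and solve for the $w^+_\Delta$. For small $\delta$ the solution exists and is bounded and positive.

Every oscillating amplitude is $O(\sqrt\delta)$, so $t_\alpha(t)>0$. All bounds are uniform for bounded prescribed values. We now fix $\delta$, independently of $\lambda$ and of the volume.

## Appendix C: Normal form and proof of Result 1

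We adapt the method of Refs. [14–17]. In the rotating frame, the Hamiltonian depends on time through the angles $\theta=\Omega t$. Here $\Omega=(U_{gg},U/Q,J)$, with $Q$ a common denominator of the rational parameters. This vector satisfies (3) with a new $\gamma$.

For a sum $\Psi=\sum_{X,p}\Psi_{X,p}e^{ip\cdot\theta}$ of even operators on connected sets of blocks $X$, define

$$\|\Psi\|_\rho=\sup_x\sum_{X\ni x,\;p}e^{\rho(|X|+|p|)}\|\Psi_{X,p}\| .$$

Only overlapping terms contribute to a commutator, and $|X|e^{-\xi|X|}\le1/(e\xi)$. Hence $\|[S,\Psi]\|_{\rho-\xi}\le4(e\xi)^{-1}\|S\|_\rho\|\Psi\|_\rho$. Applying this $n$ times with $\xi/n$ gives

$$\|{\rm ad}_S^n\Psi\|_{\rho-\xi}\le n!\,(4\|S\|_\rho/\xi)^n\|\Psi\|_\rho. \tag{14}$$

*One step.* Write the Hamiltonian as $D+V(\theta)$, with $V$ of zero mean, and set $S_p=V_p/(ip\cdot\Omega)$. By (3), $\|S\|_{\rho-\xi}\le C\xi^{-\sigma}\|V\|_\rho$. The change of frame $e^{iS}$ turns the Hamiltonian into $D+V'$, where

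$$V'=\sum_{n\ge1}\frac{(i\,{\rm ad}_S)^n}{n!}\Big(D+\frac n{n+1}V\Big).$$

If $8\|S\|_{\rho-\xi}\le\xi$, Eq. (14) gives

$$\|V'\|_{\rho-2\xi}\le C\xi^{-\sigma-1}\|V\|_\rho\,\|D+V\|_\rho. \tag{15}$$

We add the mean of $V'$ to $D$ and repeat.

*Iteration.* Start from $D_0+V_0$, of norm $O(\lambda)$ at $\rho=1$. Two steps with $\xi=1/8$ reduce the oscillating part to $O(\lambda^3)$. The static part becomes $D^{(2)}+O(\lambda^3)$, with

$$D^{(2)}=D_0+\frac12\sum_{p\ne0}\frac{[V_{0,p},V_{0,-p}]}{p\cdot\Omega}.$$

For our drive $D_0=\lambda^2Z$, and the resonance conditions of Sec. 4.2 reduce this expression to Eq. (6).

Next perform $n_*=\lfloor c\lambda^{-1/(\sigma+1)}\rfloor$ steps with $\xi=1/(8n_*)$. For small $c$, Eq. (15) shows that each step halves the oscillating part, while the total norm stays $O(\lambda)$. The product $Y(t)$ of all the changes of frame thus produces a Hamiltonian $D+R(t)$ with

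$$\|D-D^{(2)}\|_{1/4}\le C\lambda^3,\qquad\|R\|_{1/4}\le C\lambda^32^{-n_*},\qquad\sum_n\|S_n\|_0\le C\lambda. \tag{16}$$

Telescoping over the factors of $Y$ gives, for any even operator $O$,

$$\|Y^\dagger OY-O\|\le\sum_n\|[S_n,O]\|, \tag{17}$$

and the same bound holds for $YOY^\dagger$. It is at most $C\lambda\|O\|$ if $O$ is local.

*Proof of Result 1.* The Hamiltonian $D^{(2)}$ has finite range and local strength $O(\lambda^2)$. Let $O(t)$ be the evolution of $O$ under it. By the Lieb–Robinson bound for even fermionic interactions [19], restricting this evolution to distance $r\ge r_0=C(1+\lambda^2|t|)$ from the support of $O$ causes an error at most $C\|O\|e^{-c(r-r_0)}$. Summing over shells gives

$$\|[\Psi,O(t)]\|\le C\|\Psi\|_0\|O\|(1+\lambda^2|t|)^d. \tag{18}$$

The true propagator in the rotating frame is $Y(t)^\dagger\,\mathcal U(t)\,Y(0)$, where $\mathcal U$ is generated by $D+R$. We make three replacements.

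1. Removing $Y(t)$ costs $C\lambda\|O\|$, by (17).
2. Replacing $\mathcal U(t)$ by $e^{-iD^{(2)}t}$ costs $C\lambda^3t(1+\lambda^2t)^d\|O\|$, by Duhamel's formula, (16) and (18).
3. Removing $Y(0)$ costs $C\lambda(1+\lambda^2t)^d\|O\|$, by (17) and (18).

Equation (9) then gives (10).

## Appendix D: Proof of Result 3

*Conservation of $K$.* For $k_x=1$, Eq. (7) shows that no drive frequency contains $J$. Each term of the rotating-frame Hamiltonian therefore obeys $[K,\Psi_{X,p}]=-p_3\Psi_{X,p}$. This also holds for the additional perturbations allowed in Result 3. It holds for the undriven protocol as well, with $\Omega=(U,J)$ and $p_3$ read as the coefficient of $J$.

The property is preserved by every step of Appendix C, as are the atom number and the rishon numbers. Consequently

$$[D,K]=0,\qquad \|[R,K]\|\le C|\Lambda|\lambda^32^{-n_*}.$$

The initial state is annihilated by every $K_x^{1/2}$. By (17), the transformed initial state has $\langle K_x\rangle\le C\lambda^2$. Hence $\langle K\rangle\le C\lambda^2|\Lambda|$ in the transformed frame for all $t\le2^{n_*}$. Applying (17) to $K_x^{1/2}$ again gives the same bound in the original frame. With (11), this proves (a) and the U(1) statement in (b).

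*The penalty for $N=z$.* Let $\Gamma_\ell$ be the first sum in (6), with the choice (12). It commutes with $G_x$, $G_y$ and $K_x+K_y$, and hence with $\Pi_x\Pi_y$.

On the range of $\Pi_x\Pi_y$, a $g$ hop leaves the donor block with $K_y=0$. The receiving block has $N+1$ atoms, so $K_x\ge1$. The quadratic form of $\Gamma_\ell$ on this range is therefore

$$\big\|\mathbf 1_{K_x\ne N+1}\,h_g\phi\big\|^2+(x\leftrightarrow y).$$

The first term vanishes on the range of $P_x$. On the range of $Q_x$, block $x$ holds all of its $N$ rishons and no $g$ atom. Block $y$ then has $n_y\ge1$ and is a singlet.

After the hop, $K_x-N-1=\psi_x^{a\dagger}\psi_x^b\mathcal E^{ba}$, where $\mathcal E^{ab}$ are the traceless colour generators of the rishons at $x$. Between singlets, $\psi_y^{a\dagger}\psi_y^b$ acts as $\delta^{ab}n_y/N$. Therefore

$$\|(K_x-N-1)h_g\phi\|^2=\frac1N\langle\phi|\,n_y\,\mathcal C_e\,|\phi\rangle\ge c\|\phi\|^2,$$

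since $\mathcal C_e$ is strictly positive on non-singlets. As $|K_x-N-1|\le N+1$ in this state, we conclude that

$$\Gamma_\ell\ge c\,(Q_x+Q_y)-C(1-\Pi_x\Pi_y).$$

The remaining terms of $D^{(2)}$ have local strength $O(\eta\lambda^2)$. Using (11) and (16), we obtain

$$\lambda^{-2}D\ge c\sum_xQ_x-CK-C(\eta+\lambda)|\Lambda|. \tag{19}$$

By (9), (16) and (17), the transformed initial state has $\langle D\rangle\le C(\eta+\lambda)\lambda^2|\Lambda|$. By (14) and (16), $\langle D\rangle$ changes by at most $C\lambda^5|\Lambda|$ up to $t=2^{n_*}$. Equation (19) then gives $\sum_x\langle Q_x\rangle\le C(\eta+\lambda)|\Lambda|$. Returning to the original frame adds $O(\lambda)$ per block. Since $1-P_x=(1-\Pi_x)+Q_x$, this proves (b).

## Appendix E: Proof of Result 2

For $k_x=1$ and $N\ge z$, each arrangement of the rishons corresponds to exactly one gauge-invariant state. The subspace is thus a system of link qubits.

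A singlet of $N$ fermions is symmetric in the orbital indices, so colour-summed bilinears act on it as on $N$ bosons. Hence

$$W_\ell+W_\ell^\dagger=f_\ell\,\sigma^x_\ell,\qquad f_\ell=\sqrt{(N-m'_x)(N-m'_y)}\ge1,$$

where $m'$ counts the rishons of a block other than that of $\ell$. The plaquette term becomes a product of raising and lowering operators around the plaquette, plus its adjoint.

Equation (1) provides $f_\ell\sigma_\ell^x$, $\sigma^z_\ell$ and $A$ as generators, each with either sign. After refining the types, the first two can be applied on any periodic set of well-separated links.

*One-qubit gates.* Commutators of $if_\ell\sigma^x_\ell$ and $i\sigma^z_\ell$ generate $if_\ell^{2n+1}\sigma_\ell^x$ for all $n\ge0$, as in composite-pulse control [20]. Since $f_\ell$ takes finitely many positive values, polynomial interpolation shows that the generated Lie algebra contains $i\sigma^x_\ell$. Every element of the corresponding connected group is a finite product of exponentials of the generators. This yields all one-qubit gates.

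*Two-qubit gates.* On the gauge-invariant subspace, $A=\frac12\sum_xm_x(m_x-1)+\text{const}$. This couples any two links sharing a block by $\pm\sigma^z\sigma^z/4$. Take well-separated pairs of such links. Let $X_1$ flip the first link of each pair and $X_2$ the second. Then

$$A-X_1AX_1-X_2AX_2+X_1X_2AX_1X_2$$

consists of four commuting terms and equals the sum of $\pm\sigma^z\sigma^z$ over the chosen pairs. This is standard refocusing [21].

These gates are universal, so any periodic local circuit of bounded depth takes a bounded number of drive segments. A Trotter circuit of volume-independent depth reproduces local observables of the full Hamiltonian to any fixed accuracy [22]. Finally, the proof of Result 1 applies to a piecewise constant $D^{(2)}$, with two further errors of the form (17) at each switching time. For a fixed sequence, the total additional error is $O(\lambda)$.
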